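# Bispectrality and integrability of deformed Calogero–Moser–Sutherland operators with complex multiplicities

Claude

*Autonomous unpublished manuscript*

**Abstract.** McWhinnie, Rooke and Vrabec proved bispectrality of the Calogero–Moser–Sutherland (CMS) operator of type $BC(l,1)$ for $\operatorname{Re}k>0$. We prove bispectrality and complete integrability for a general class of trigonometric locus configurations, in which a root subsystem carries arbitrary complex multiplicities. We determine the algebra of Weyl-invariant dual eigenvalues, locate the possible poles of the Harish-Chandra series, and prove its convergence without any positivity assumption. The class contains $BC(l,l')$, a three-species extension of it whose dual Hamiltonian we compute, and the exceptional systems $AB(1,3)$, $G(1,2)$, $D(2,1,\lambda)$, whose integrability was conjectured by Sergeev and Veselov.

## 1. Introduction

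A CMS operator $L$ is *bispectral* if it has eigenfunctions $\Psi(z,x)$, with $L\Psi=z^2\Psi$, that also satisfy difference equations $D\Psi=f(x)\Psi$ in $z$.

**Previous results.** For root systems, bispectrality is due to Cherednik [Che] and Chalykh [Ch1]; see also [DE]. Deformed systems have been treated one at a time: $A(l,1)$ in [Ch1], and, for integer multiplicities, $C(l,1)$ and $A_{l,2}$ in [F] and $AG_2$ in [FV].

McWhinnie, Rooke and Vrabec [MRV] treat $BC(l,1)$. For integer multiplicities they construct the Baker–Akhiezer function and commuting operators in both variables. For complex multiplicities with $\operatorname{Re}k>0$ they obtain one dual equation. Their series converges for $z$ off a family of hyperplanes indexed by a whole lattice cone, and is shown to be jointly analytic on some open set.

Their method continues analytically from integer multiplicities. It does not reach $BC(l,l')$ with $l,l'\ge2$, where both $k$ and $1/k$ are multiplicities. For that system Sergeev and Veselov [SV2] found the dual operator and proved the duality on a discrete spectrum, as a Pieri formula for super Jacobi polynomials. See [FS] for commuting $q$-analogues of their operator.

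Sergeev and Veselov [SV1] proved integrability for $A(l,l')$ and $BC(l,l')$, and conjectured it for the exceptional generalised root systems. Chalykh [Ch2] proved it for locus configurations with integer multiplicities. Berest and Chalykh [BC] allowed arbitrary multiplicities on a root subsystem, and constructed shift operators and integrals for *rational* potentials. Their examples include a $BC$-version of the three-species operator of Gaiotto and Rapčák.

**What is new.**

1. Theorem 1 proves bispectrality, with full commuting families on both sides, for the whole class defined in §2. It also gives trigonometric counterparts of the shift operators and integrals of [BC].
2. Corollary 2 proves the Sergeev–Veselov conjecture for the exceptional systems. I know of no earlier proof in the trigonometric case.
3. Theorem 3 extends the duality of [MRV] to all $BC(l,l')$ and all $k\ne0$, with a normalised series that is entire in $z$ and holomorphic in all parameters. This includes $k<0$, where the recursion for the series has small denominators. For two species the formal difference equation interpolates the Pieri formula of [SV2], and the gain is the analytic statement. For three species the dual operator itself appears to be new.

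We do not treat $q$-deformations, or $AG_2$ with non-integer multiplicities.

**Method.** The local spaces and the module of operators in §4 are adapted from [Ch2, BC]. The ad-nilpotency used in [BC] fails for trigonometric potentials, and we replace it by a finite generation argument. Transferring bispectrality along an intertwiner, and the ad-condition used in §7, are ideas from [DG, BHY].

## 2. Statements

### The class of operators

Let $V$ be an $n$-dimensional complex space with a nondegenerate symmetric bilinear form, and let $\Lambda$ be the $\mathbb Z$-span of a basis. The form need not be real or definite on $\Lambda$. Write $z^2=(z,z)$ and $e^\nu=e^{(\nu,x)}$. For $p\in\mathbb C[V]$ define $p(\partial)$ by $p(\partial)e^z=p(z)e^z$, and let $\Delta$ correspond to $z^2$. For non-isotropic $\alpha$, let $s_\alpha$ be the orthogonal reflection and put $\zeta_\alpha(z)=(\alpha,z)/(\alpha,\alpha)$.

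Let $A=-A=R\sqcup B$ be a finite set of non-isotropic vectors with $2A\subset\Lambda$, with multiplicities $m_\alpha=m_{-\alpha}\in\mathbb C$. We assume:

* **(A1)** For $\alpha\in R$, we have $s_\alpha R=R$ and $\zeta_\alpha(\Lambda)\subset\mathbb Z$. Thus $R$ is a root system, possibly empty, non-reduced or not spanning $V$. Let $W$ be its Weyl group.
* **(A2)** $W$ preserves $B$ and $m$, and $m_\beta\in\mathbb Z_{\ge0}$ for $\beta\in B$.
* **(A3)** A line through $0$ that meets $A$ meets it in $\{\pm\alpha\}$ or $\{\pm\alpha,\pm2\alpha\}$, and this set lies in $R$ or in $B$.

A superscript $r$ selects the vectors $\alpha$ with $\alpha/2\notin A$. Put $m_{2\alpha}=0$ if $2\alpha\notin A$, and
$$u_\alpha=(\alpha,\alpha)\left(\frac{m_\alpha(m_\alpha+2m_{2\alpha}+1)}{\sinh^2(\alpha,x)}+\frac{4m_{2\alpha}(m_{2\alpha}+1)}{\sinh^2(2\alpha,x)}\right),\qquad u=\sum_{\alpha\in A^r/\pm}u_\alpha,\qquad L=\Delta-u .$$
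The Hamiltonian of [MRV] is $-L$. Put
$$\delta=\prod_{\beta\in B/\pm}\sinh^{m_\beta}(\beta,x),\qquad \theta=\delta^2\in\mathbb C[\Lambda]^W .$$

A *singular hyperplane* is a component $\Pi$ of $\{\delta=0\}$. Let $\beta\in B^r$ be its normal and $n_\Pi$ the order of vanishing of $\delta$ on it. A point of $\Pi$ is *generic* if $\sinh(\alpha,x)\neq0$ there for all $\alpha\in A$ not proportional to $\beta$. Near $\Pi$ we use the coordinate $t=(\beta,x)-\text{const}$ vanishing on $\Pi$, together with the orthogonal projection to $\beta^\perp$.

A holomorphic germ at a point of $\Pi$ is *quasi-invariant* if its expansion in $t$ has no terms $t,t^3,\dots,t^{2n_\Pi-1}$. Such germs form a ring, closed under inversion of nonvanishing germs. The last assumption is the locus condition:

* **(A4)** For each singular hyperplane with normal $\beta$, the function $u-u_\beta$ is quasi-invariant at its generic points.

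We call $(A,m)$ satisfying (A1)–(A4) a *locus configuration*.

For $\beta\in B^r$ let $I_\beta=\{1,\dots,m_\beta\}\cup\{m_\beta+2j:1\le j\le m_{2\beta}\}$. Define the algebras
$$\mathcal Q=\{f\in\mathbb C[\Lambda]^W: f\text{ is quasi-invariant on every singular hyperplane}\},$$
$$\mathcal P=\{p\in\mathbb C[V]^W: p(z+s\beta)=p(z-s\beta)\text{ whenever }\beta\in B^r,\ s\in I_\beta,\ (\beta,z)=0\}.$$

### The eigenfunction

A *positive system* is a set $C=\{\alpha\in A:h(\alpha)>0\}$, where $h$ is a real linear form on $\Lambda\otimes\mathbb R$ vanishing at no element of $A$. Let $\Lambda_C$ be the monoid generated by $2C$, and put
$$\Omega_C=\{x:\operatorname{Re}(\alpha,x)<0\ \ \forall\alpha\in C\},\qquad \Omega^0_C=\{x:\operatorname{Re}(\alpha,x)<0\ \ \forall\alpha\in C\cap R\}.$$

On $\Omega_C$ we have $u=\sum_{\eta\in\Lambda_C\setminus0}\hat u_\eta e^\eta$. So $L\varphi=z^2\varphi$ has a unique formal solution $\varphi_C=\sum_{\nu\in\Lambda_C}q_\nu(z)e^{z+\nu}$ with $q_0=1$ and $q_\nu\in K:=\mathbb C(V)$. It is determined by
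$$(\nu,\nu+2z)\,q_\nu=\sum_{\eta\ne0}\hat u_\eta\, q_{\nu-\eta}.\tag{1}$$

For $\alpha\in R^r$ and $\beta\in B^r$ set
$$c_\alpha=\frac{\Gamma(-\zeta_\alpha)\,\Gamma\big(-\frac12(\zeta_\alpha+m_\alpha)\big)}{\Gamma(-\zeta_\alpha-m_\alpha)\,\Gamma\big(-\frac12(\zeta_\alpha+m_\alpha)-m_{2\alpha}\big)},\qquad c_\beta=\prod_{s\in I_\beta}\big(-(\beta,z+s\beta)\big).$$
Let $d_\alpha=2$ if $\alpha\in\Lambda$ and $d_\alpha=1$ otherwise. Put
$$c^0_C=\prod_{\alpha\in C\cap R^r}c_\alpha,\qquad \pi_C=\prod_{\beta\in C\cap B^r}c_\beta,\qquad c_C=c^0_C\pi_C,$$
$$\Psi_C=c_C\,\varphi_C,\qquad \Phi_C=\frac{\pi_C\,\varphi_C}{\prod_{\alpha\in C\cap R^r}\Gamma(1+d_\alpha\zeta_\alpha)}.$$

We write $L^0,\varphi^0_C,\Psi^0_C$ for the corresponding objects with $B$ omitted. A *difference operator* is a finite sum $\sum_{\nu\in\Lambda}v_\nu T_\nu$, with $v_\nu\in K$ and $T_\nu F(z)=F(z+\nu)$.

**Theorem 1.** *Let $(A,m)$ be a locus configuration and $C$ a positive system.*

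**(a)** *There is a nonzero $W$-invariant differential operator $S$ with coefficients in $\mathbb C(\Lambda)$ such that $LS=SL^0$.*

**(b)** *The series $\Phi_C$ has entire coefficients and converges normally on $V\times\Omega_C$. The function $\delta\,\Phi_C$ extends holomorphically to $V\times\Omega^0_C$.*

**(c)** *For each $p\in\mathcal P$ there is an operator $L_p=p(\partial)+(\text{lower order})$, with coefficients in $\mathbb C(\Lambda)$, such that $L_p\Psi_C=p(z)\Psi_C$. These operators commute, and $L_{z^2}=L$.*

**(d)** *Let $f=\sum f_\nu e^\nu\in\mathbb C[\Lambda]^W$. A difference operator $D_f$ with $D_f\Psi_C=f(x)\Psi_C$ exists if and only if $f\in\mathcal Q$. The operators $D_f$ commute, are $W$-invariant, and do not depend on $C$. The shifts in $D_f$ lie in the Newton polytope of $f$. If $h$ defines $C$ and attains its minimum on this polytope only at $\tau$, then the coefficient of $T_\tau$ is*
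$$v_\tau=f_\tau\,c_C(z)/c_C(z+\tau).\tag{2}$$

We have $\mathcal P\supset\pi_C\pi_{-C}\,\mathbb C[V]^W$ and $\mathcal Q\supset\theta\,\mathbb C[\Lambda]^W$. Hence each commuting family contains $n$ algebraically independent operators. In particular, $L$ is completely integrable.

**Corollary 2.** *The trigonometric operators of types $AB(1,3)$, $G(1,2)$ and $D(2,1,\lambda)$ of [SV1] are completely integrable and bispectral for all admissible parameters.*

### The $BC$ family

Split $\{1,\dots,n\}$ into three groups of sizes $l_1,l_2,l_3\ge0$. Let $\kappa_i$ be $1$, $k$, $-1-k$ on the respective groups. The parameter space is
$$\mathcal K=\{(k,a,b)\in\mathbb C^3:\ k\ne0,\text{ and }k\neq-1\text{ if }l_3>0\}.$$

Take an orthogonal basis with $(\epsilon_i,\epsilon_i)=\kappa_i$, and use the coordinates $x_i=(\epsilon_i,x)$, $z_i=(\epsilon_i,z)$. Let $\Lambda=\bigoplus2\mathbb Z\epsilon_i$ and $A=\{\pm\epsilon_i,\pm2\epsilon_i\}\cup\{\pm\epsilon_i\pm\epsilon_j:i<j\}$, with
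$$m_{\epsilon_i}=a/\kappa_i,\qquad 2m_{2\epsilon_i}+1=b/\kappa_i,\qquad m_{\epsilon_i\pm\epsilon_j}=m_{ij}.$$
Within the three groups, $m_{ij}$ is $k$, $1/k$, $-1/(1+k)$ respectively. Between different groups $m_{ij}=1$, and these vectors form $B$. All $d_\alpha$ equal $1$.

The case $l_3=0$ is $BC(l_1,l_2)$. If also $l_2=1$, then $\Psi_C$ for the standard positive system is, up to a constant, the function $\Psi$ of [MRV].

Put $\sigma=k(k+1)$ and
$$\mu(x)=\sum_i\frac{e^{2x_i}-2+e^{-2x_i}}{\kappa_i},\qquad E(z)=\prod_i\left(1-\frac{4\sigma}{\kappa_i(z_i^2-\kappa_i^2)}\right),$$
$$v_i^+(z)=\frac{(z_i+\kappa_i-a)(z_i+\kappa_i-a-b)}{\kappa_i\,z_i\,(z_i+\kappa_i)}\prod_{j\ne i}\prod_{\pm}\left(1-\frac{2\kappa_im_{ij}}{z_i\pm z_j+\kappa_i-\kappa_j}\right),\qquad v_i^-(z)=v_i^+(-z),$$
$$v_0(z)=-\sum_i\frac2{\kappa_i}+a(a+b)\,\frac{E(z)-1}{2\sigma}.$$
The last quotient is a polynomial in $\sigma$, so it makes sense at $\sigma=0$.

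**Theorem 3.**

**(a)** *For $k\ne-1$ this is a locus configuration, so Theorem 1 applies.*

**(b)** *In the coordinates $z_i,x_i$, the series $\Phi_C$ converges normally on $\mathbb C^n\times\Omega_C\times\mathcal K$. The function $\delta\,\Phi_C$ is jointly holomorphic on $\mathbb C^n\times\Omega^0_C\times\mathcal K$.*

**(c)** *For all $(k,a,b)\in\mathcal K$,*
$$L\Psi_C=z^2\Psi_C,\qquad D\Psi_C=\mu(x)\Psi_C,\qquad\text{where}\quad D=v_0+\sum_{i,\pm}v_i^\pm\,T_{\pm2\epsilon_i}.$$

**(d)** *If $l_3=0$, then $D=\sum_{i,\pm}v_i^\pm(T_{\pm2\epsilon_i}-1)$, which is the Sergeev–Veselov operator. Moreover, the Baker–Akhiezer conditions $\Psi_C(z+\beta)=\Psi_C(z-\beta)$ hold on $(\beta,z)=0$ for all $\beta\in B$.*

## 3. Preliminaries

### Heckman–Opdam theory

We use three standard facts about root systems; see [HS, Part I, especially Chapter 4] and [O]. The root system and multiplicities in those references are our $2R$ and $-m$.

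The space $V$ is the orthogonal sum of $R^\perp$ and the spans of the irreducible components of $R$. On each such span our form is a nonzero complex multiple of the usual one. So the facts apply factor by factor. Let $\delta_R=\prod_{\alpha\in R/\pm}\sinh^{m_\alpha}(\alpha,x)$, with any choice of branch.

**(H1)** There is an algebra homomorphism $p\mapsto L^0_p=p(\partial)+(\text{lower order})$ from $\mathbb C[V]^W$ to $W$-invariant differential operators whose coefficients are polynomials in the functions $\coth(\alpha,x)$, $\alpha\in R$. It satisfies $L^0_{z^2}=L^0$ and $L^0_p\varphi^0_C=p(z)\varphi^0_C$.

On invariant functions, $\delta_RL^0_p\delta_R^{-1}$ acts as a polynomial in the commuting Cherednik operators $Y_\xi$. Here $Y_\xi-\partial_\xi$ is a linear combination of $1$ and the operators $(1-e^{2\alpha})^{-1}(1-s_\alpha)$, $\alpha\in R$. Also $wY_\xi-Y_{w\xi}w\in\mathbb C[W]$ for $w\in W$.

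**(H2)** The series $\varphi^0_C/\prod_{\alpha\in C\cap R^r}\Gamma(1+\zeta_\alpha)$ has entire coefficients. It converges normally in $(z,x,m)$ for $z\in V$, $x\in\Omega^0_C$ and arbitrary complex multiplicities.

**(H3)** Suppose all $m_\alpha<0$ and $z$ is generic. Let $V'=\{x:(\Lambda,x)\subset\mathbb R\}$. Call a function $F$ on $V'\cap\Omega^0_C$ *regular* if $\delta_RF$ extends to a $W$-invariant real-analytic function on $V'$. Then the regular solutions of the system $L^0_pF=p(z)F$, $p\in\mathbb C[V]^W$, are exactly the multiples of $\sum_{w\in W}\Psi^0_C(wz,x)$.

### Formal series

Let $\mathcal F_C$ be the space of series $\sum F_\nu(z)e^{z+\nu}$, with $F_\nu\in K$, supported in finitely many translates of $\Lambda_C$. Differential operators act on it after their coefficients are expanded in $\Omega_C$. We order terms by a form $h$ that defines $C$ and is injective on $\Lambda$.

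By (A1), $c_C(z+\nu)/c_C(z)\in K$ for $\nu\in\Lambda$. So difference operators act on $c_C\mathcal F_C=c^0_C\mathcal F_C$, and they commute with operators in $x$. The *degree* of a rational function is the degree of its numerator minus that of its denominator, with $\deg0=-\infty$.

**Lemma 4.**

(i) *Each $F\in\mathcal F_C$ is uniquely a series $\sum r_\nu(z)\varphi_C(z+\nu)$, with $r_\nu\in K$ and the same kind of support. If $\chi(L)F=0$ with $0\ne\chi\in K[\lambda]$, then $\chi((z+\nu)^2)\,r_\nu=0$ for all $\nu$, and the sum is finite.*

(ii) *If $F$ is $f\varphi_C$ or $f\varphi_C^0$, where $f=\sum f_\nu e^\nu\in\mathbb C[\Lambda]$, then $\deg(r_\nu-f_\nu)<0$.*

(iii) *If the expansion of a nonzero differential operator $P$ has lowest term $e^\nu p(\partial)$, then $P\varphi^0_C$ has lowest term $p(z)e^{z+\nu}$. In particular $P\varphi_C^0\neq0$.*

*Proof.* For (i), subtract lowest terms successively, and note that the elements $(z+\nu)^2$ of $K$ are distinct. By (1), $\deg q_\nu<0$ for $\nu\ne0$, and likewise for $\varphi^0_C$. So the same subtraction gives (ii). Part (iii) is immediate. ∎

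In particular, a difference operator that kills $\Psi_C$ or $\Psi_C^0$ is zero.

## 4. The shift operator

Let $\mathcal O=\mathbb C[\Lambda][\theta^{-1}]$. Let $\mathcal A_0$ be the algebra of differential operators generated by $\mathbb C[\Lambda]^W$ and the $L^0_p$. Let $\mathcal A$ be generated by $\mathcal A_0$ and $\theta^{-1}$. Since $L-L^0\in\mathcal O^W$, we have $L\in\mathcal A$.

**Lemma 5.** *Let $P\in\mathcal A$. Then $\theta^NP\in\mathcal A_0$ for some $N$, and the principal symbol of $P$ lies in $\mathcal O\otimes\mathbb C[V]$.*

*Proof.* If $P_0\in\mathcal A_0$ has order $d<N$, then
$$\theta^NP_0\theta^{-1}=\sum_{j\le d}\binom Nj\operatorname{ad}_\theta^j(P_0)\,\theta^{N-j-1}\in\mathcal A_0 .$$
Induction on the number of factors $\theta^{-1}$ in a product gives the first claim.

By (H1), $\delta_RP\delta_R^{-1}$ acts on $\mathcal O^W$ as an element of the algebra generated by $\mathcal O$, $W$ and the $Y_\xi$. For $g\in\mathcal O$ we have $(g-s_\alpha g)/(1-e^{2\alpha})\in\mathcal O$, so $[Y_\xi,g]\in\sum_w\mathcal O\,w$. Move functions to the left and group elements to the right. Then $\delta_RP\delta_R^{-1}$ acts on $\mathcal O^W$ as $\sum_Jg_JY^J$, with $g_J\in\mathcal O$ and $J$ running over multi-indices.

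On invariants, $Y^J$ acts as $\partial^J$ plus a differential operator of lower order. A differential operator is determined by its action on $\mathcal O^W$, because invariants give local coordinates at a general point. Hence the principal symbol of $P$ is the top-degree part of $\sum g_J\xi^J$. ∎

For a generic point $x_0$ of a singular hyperplane $\Pi$, let $\mathcal U_{x_0}$ be the space of germs $t^{-n_\Pi}g$ with $g$ quasi-invariant. Write $d=n_\Pi$. These are the Laurent series in $t$, starting at $t^{-d}$, with no terms $t^{-d+1},t^{-d+3},\dots,t^{d-1}$.

**Lemma 6.** $L\,\mathcal U_{x_0}\subset\mathcal U_{x_0}$.

*Proof.* With $m=m_\beta$ and $m'=m_{2\beta}$,
$$u_\beta=(\beta,\beta)\left(\frac{(m+m')(m+m'+1)}{\sinh^2(\beta,x)}-\frac{m'(m'+1)}{\cosh^2(\beta,x)}\right).\tag{3}$$
So $u_\beta$ is even in $t$, with polar part $(\beta,\beta)d(d+1)t^{-2}$. By (A4),
$$L=(\beta,\beta)\big(\partial_t^2-d(d+1)t^{-2}\big)+\Delta'-\tilde u,\tag{4}$$
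where $\Delta'$ is the Laplacian of $\beta^\perp$ and $\tilde u$ is quasi-invariant. The last two terms preserve $\mathcal U_{x_0}$. So does the first, since it lowers exponents by $2$ and kills $t^{-d}$ and $t^{d+1}$. ∎

Let $\mathcal M$ be the set of $P\in\mathcal A$ that map all holomorphic germs at $x_0$ into $\mathcal U_{x_0}$, for every such $x_0$. Then
$$\theta\in\mathcal M,\qquad L\mathcal M\subset\mathcal M,\qquad \mathcal Q\mathcal M\subset\mathcal M,\qquad \mathcal ML^0_p\subset\mathcal M .$$
Apply $P\in\mathcal M$ to monomials in $x$ of increasing degree. This shows that its coefficients have poles of order at most $n_\Pi$ along each $\Pi$.

For $\chi=\sum_j p_j\lambda^j\in\mathbb C[V]^W[\lambda]$ put $\chi\cdot P=\sum_jL^jPL^0_{p_j}$. Then $(\chi\cdot P)\varphi^0_C=\chi(L)P\varphi^0_C$.

**Proposition 7.** *For each $P\in\mathcal M$ there is a monic $\chi$ with $\chi\cdot P=0$. Consequently $P\varphi^0_C$ is a finite $K$-linear combination of the series $\varphi_C(z+\nu)$.*

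*Proof.* Write $\mathbb C[\Lambda]=\mathbb C[X_1^{\pm1},\dots,X_n^{\pm1}]$. Let $\mathcal M_N\subset\mathcal M$ consist of the operators whose coefficients, as rational functions of each $X_j$, have poles of order at most $N$ at $0$ and at $\infty$. Choose $N$ with $P\in\mathcal M_N$.

The coefficients of $L$ and $L^0_p$ have no such poles, and the derivations $X_i\,\partial/\partial X_i$ do not increase these pole orders. Hence $\mathcal M_N$ is a $\mathbb C[V]^W$-module under right multiplication by the $L^0_p$. Left multiplication by $L$ is an endomorphism of this module.

Let $g$ be a coefficient of the principal symbol of an element of $\mathcal M_N$. By Lemma 5 and the bound on poles along singular hyperplanes, $\theta g$ is a Laurent polynomial. Its degrees are bounded in terms of $N$. So the principal symbols span a submodule of $Z\otimes\mathbb C[V]$, for some finite-dimensional space $Z$.

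The module $Z\otimes\mathbb C[V]$ is finitely generated over the Noetherian ring $\mathbb C[V]^W$. Hence the module of symbols is finitely generated. By induction on the order, so is $\mathcal M_N$. The Cayley–Hamilton theorem gives $\chi$, and Lemma 4(i) gives the last claim. ∎

**Proof of Theorem 1(a).** Take $\chi$ as above for $P=\theta$. Write $\chi=(\lambda-z^2)^j\tilde\chi$ with $\tilde\chi(z^2)\ne0$, and put
$$S=\tilde\chi\cdot\theta\in\mathcal M .$$
Like every element of $\mathcal A$, this operator is $W$-invariant.

For any $C$, expand $\theta\varphi^0_C=\sum r_\nu\varphi_C(z+\nu)$. By Lemma 4(i), $\tilde\chi((z+\nu)^2)r_\nu=0$ for $\nu\ne0$. Therefore
$$S\varphi^0_C=\gamma_C\,\varphi_C,\qquad \gamma_C=\tilde\chi(z^2)\,r_0 .\tag{5}$$

The constant term of $\theta$ is nonzero, since up to sign it is the mean of the square of a nonzero real trigonometric polynomial. By Lemma 4(ii), $r_0\ne0$. So $\gamma_C\neq0$ and $S\ne0$. By (5), $LS-SL^0$ kills $\varphi^0_C$, so it is zero. ∎

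By (5) and Lemma 4(iii), $\gamma_C$ is a polynomial, and $\gamma_C(\partial)$ is the lowest term of the expansion of $S$ in $\Omega_C$. This holds for every injective $h$ defining $C$.

## 5. The dual operators

**Lemma 8.** *There is a nonzero $g\in K$ with $\gamma_C=\pm g\,\pi_C$ for all $C$, and $g(wz)=\pm g(z)$ for all $w\in W$.*

*Proof.* Let $C,C'$ be defined by adjacent chambers of linear forms, separated by the wall $h(\alpha)=0$, where $\alpha\in C\cap A^r$. Choose $h_0$ in their common face with $\Lambda\cap\ker h_0=\Lambda\cap\mathbb R\alpha$. Define $\xi\in V$ by $(\nu,\xi)=h_0(\nu)$ for $\nu\in\Lambda$.

Every exponent $\nu$ in the expansion of $S$ in $\Omega_C$ has $h(\nu)\ge0$ for all injective $h$ defining $C$. Hence $h_0(\nu)\ge0$. The same holds for $C'$.

Substitute $x\mapsto x-\rho\xi$ and let $\rho\to+\infty$. In both domains $S$ converges to the part of its expansion with $\nu\in\mathbb R\alpha$. A finite limit of a quotient of Laurent polynomials is either zero or the quotient of their $h_0$-lowest parts. So the two limits are expansions of a single operator $S_\alpha$ with coefficients in $\mathbb C(\Lambda)$.

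The coefficients of $S_\alpha$ depend only on $t=(\alpha,x)$. It tends to $\gamma_C(\partial)$ as $t\to-\infty$ and to $\gamma_{C'}(\partial)$ as $t\to+\infty$.

*Case $\alpha\in R$.* Both $L$ and $L^0$ tend to $\Delta-u_\alpha$, and $s_\alpha\xi=\xi$. So $S_\alpha$ commutes with $s_\alpha$ and with $M=(\alpha,\alpha)\partial_t^2-u_\alpha$. The second property makes its leading coefficient in $\partial_t$ independent of $t$. The first then makes its order in $\partial_t$ even. By induction on this order, $S_\alpha$ is a polynomial in $M$ and the derivatives along $\alpha^\perp$. Its two limits therefore agree, so $\gamma_C=\gamma_{C'}$. Also $\pi_C=\pi_{C'}$.

*Case $\alpha\in B$.* Now $(\Delta-u_\alpha)S_\alpha=S_\alpha\Delta$. Put
$$M_{i,j}=\partial_t^2-\frac{i(i+1)}{\sinh^2t}+\frac{j(j+1)}{\cosh^2t},\qquad \omega=i\coth t+j\tanh t .$$
Then
$$(\partial_t+\omega)(\partial_t-\omega)=M_{i-1,j-1}-(i+j)^2,\qquad (\partial_t-\omega)(\partial_t+\omega)=M_{i,j}-(i+j)^2 .$$
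So $\partial_t-\omega$ intertwines $M_{i-1,j-1}$ with $M_{i,j}$. Note that $M_{i,-1}=M_{i,0}$. With $m=m_\alpha$ and $m'=m_{2\alpha}$, apply these operators to $e^z$ for
$$(i,j)=(1,0),\dots,(m,0),(m+1,1),\dots,(m+m',m').$$
By (3), the result $\psi$ solves $(\Delta-u_\alpha)\psi=z^2\psi$. Moreover $e^{-z}\psi\to\prod_{s\in I_\alpha}(\zeta_\alpha\pm s)$ as $t\to\mp\infty$.

By uniqueness of series solutions, $S_\alpha e^z$ is a $K$-multiple of $\psi$. Hence
$$\frac{\gamma_C}{\gamma_{C'}}=\prod_{s\in I_\alpha}\frac{\zeta_\alpha+s}{\zeta_\alpha-s}=\pm\frac{\pi_C}{\pi_{C'}} .$$

Any two chambers are joined by a chain of adjacent ones, which proves the first claim. The second follows from $\gamma_{wC}(wz)=\gamma_C(z)$ and $\pi_{wC}(wz)=\pi_C(z)$. ∎

The next lemma is the known duality for root systems [Che, Ch1]. We include a proof of the exact form needed.

**Lemma 9.** *For each $P\in\mathcal A_0$ there is a $W$-invariant difference operator $\widehat P$ with $P\Psi^0_C=\widehat P\Psi^0_C$ for all $C$.*

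*Proof.* Take $\widehat{L^0_p}=p(z)$, and reverse the order of factors in products. It remains to treat $P=f\in\mathbb C[\Lambda]^W$.

Fix $C$. Proposition 7, applied with $B=\emptyset$, gives a finite sum $f\Psi^0_C(z)=\sum v_\nu(z)\Psi^0_C(z+\nu)$. We claim that $v_{w\nu}(wz)=v_\nu(z)$. For fixed $w$ and $\nu$ this is a rational identity in $(z,m)$, whose denominators do not vanish identically in $z$ for any $m$. So we may assume that all $m_\alpha<0$ and that $z$ is generic. Then
$$f\sum_w\Psi^0_C(wz)=\sum_\nu F_\nu,\qquad F_\nu=\sum_wv_{w\nu}(wz)\,\Psi^0_C(w(z+\nu)).$$

The left side is regular in the sense of (H3), and $L^0$ preserves regularity. The $F_\nu$ are eigenfunctions of $L^0$ with distinct eigenvalues, so each $F_\nu$ is regular. It is also a joint eigenfunction of the $L_p^0$ with eigenvalues $p(z+\nu)$. By (H3), $v_{w\nu}(wz)$ does not depend on $w$. This proves the claim.

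Finally, $W$ is transitive on the positive systems of $R$, so the same operator works for every $C$. ∎

Choose $N$ with $\theta^NS\in\mathcal A_0$, and put $U=g^{-1}\,\widehat{\theta^NS}=\sum U_\nu T_\nu$. By (5) and Lemmas 8 and 9,
$$\theta^N\Psi_C=\pm\,U\Psi^0_C\quad\text{for every }C,\qquad wUw^{-1}=\pm U .\tag{6}$$
The important point is that one operator $U$ serves all positive systems.

**Proof of Theorem 1(d), except necessity.** Let $f\in\mathcal Q$. Then $fS\in\mathcal M$. By Proposition 7, $\gamma_Cf\varphi_C=fS\varphi^0_C$ is a finite combination of the $\varphi_C(z+\nu)$. This gives a difference operator $D_f$ with $D_f\Psi_C=f\Psi_C$.

By (6), for any $f\in\mathbb C[\Lambda]^W$ and any difference operator $D$,
$$D\Psi_C=f\Psi_C\iff DU=U\widehat f.\tag{7}$$
The right side does not involve $C$. It determines $D$, because $U\neq0$ and difference operators have no zero divisors (compare lowest shifts). Hence $D_f$ is independent of $C$ and $W$-invariant. A commutator of two such operators kills $\Psi_C$, so it is zero.

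Finally, compare lowest terms in $D_f\Psi_C=f\Psi_C$. For every injective $h$, the lowest shift of $D_f$ is the lowest exponent of $f$, and its coefficient is given by (2). Such $h$ are dense, so all shifts lie in the Newton polytope. ∎

## 6. Poles, convergence and integrals

For $0\ne\eta\in\Lambda$ let $\Sigma_\eta=\{z:(\eta,\eta+2z)=0\}$. If $\Sigma_\eta=\Sigma_\nu$, then either $\nu=\eta$, or $\nu$ and $\eta$ are proportional and isotropic.

**Proof of Theorem 1(b).** By (1), the $q_\nu$ can have poles only on the hyperplanes $\Sigma_\eta$ with $\eta\in\Lambda_C\setminus0$.

*Step 1: $\eta$ is proportional to some $\alpha\in C\cap R^r$.* Then $\eta$ is not isotropic. When (1) is iterated, each product of denominators contains at most one factor vanishing on $\Sigma_\eta$. So the pole is at most simple. By (A1), $d_\alpha\zeta_\alpha$ is a negative integer on $\Sigma_\eta$. The gamma factor in $\Phi_C$ removes the pole.

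*Step 2: $\eta$ is not proportional to an element of $R$.* Rewrite (6), for an arbitrary positive system $C'$, as
$$\theta^N\pi_{C'}\varphi_{C'}(z)=\pm\sum_\nu U_\nu(z)\,\frac{c^0_{C'}(z+\nu)}{c^0_{C'}(z)}\,\varphi^0_{C'}(z+\nu).$$
The ratios have neither zeros nor poles along $\Sigma_\eta$. By (H2), the series $\varphi^0_{C'}(z+\nu)$ have no pole along it. Also $\theta$ is an invertible series with coefficients independent of $z$. Comparing terms in increasing order, we see that $\pi_{C'}\varphi_{C'}$ has no pole along $\Sigma_\eta$ if and only if no $U_\nu$ has one.

This last condition does not depend on $C'$. So it suffices to find one $C'$ with $\Sigma_\nu\ne\Sigma_\eta$ for all $\nu\in\Lambda_{C'}\setminus0$.

* If $\eta$ is not isotropic, take $C'=-C$.
* If $\eta$ is isotropic, it is proportional to no element of $A$. So some $h$ vanishes at $\eta$ and at no element of $A$. Take the $C'$ that it defines.

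Thus $\Phi_C$ has entire coefficients.

*Step 3: convergence.* By (5), as formal series,
$$\gamma_C\,\delta\,\Phi_C=\pi_C\cdot(\delta S)\left[\frac{\varphi^0_C}{\prod\Gamma(1+d_\alpha\zeta_\alpha)}\right].\tag{8}$$
Since $S\in\mathcal M$, the coefficients of $\delta S$ are holomorphic on $\Omega^0_C$. The function $\Gamma(1+\zeta)/\Gamma(1+2\zeta)$ is entire. So by (H2), the right side of (8) is holomorphic on $V\times\Omega^0_C$.

Up to one exponential factor, it is a function of $z$ and of $(X_1,\dots,X_n)$ in a connected Reinhardt domain. Its Laurent series therefore converges normally. Restricting to $\Omega_C$ shows that this Laurent series is the formal series (8).

It remains to divide by $\gamma_C$. Given $z_0$, choose a small vector $y$ such that $\gamma_C(z_0+\lambda y)\ne0$ for $|\lambda|=1$. By the maximum principle, for $z$ near $z_0$ and every holomorphic $F$,
$$|F(z)|\le\text{const}\cdot\max_{|\lambda|=1}|(\gamma_CF)(z+\lambda y)|,\tag{9}$$
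with a constant independent of $F$. Apply this to each coefficient of $\delta\,\Phi_C$. It follows that this series converges normally on $V\times\Omega^0_C$. Multiplying by the expansion of $\delta^{-1}$ gives the claim on $V\times\Omega_C$. ∎

All the formal identities above are therefore identities of meromorphic functions.

**Proof of Theorem 1(c).** By Steps 1 and 2, the poles of $\varphi_C$ are simple. They lie on hyperplanes $\Sigma_\eta$ where either $\eta$ is proportional to an element of $R$, or $\eta=2s\beta$ with $\beta\in C\cap B^r$ and $s\in I_\beta$. For $p\in\mathcal P$ we have $p(z+\eta)=p(z)$ on each of them. In the first case this is because $z+\eta=s_\eta z$, and in the second it is the definition of $\mathcal P$.

These $\eta$ are not isotropic, so $(\nu,\nu+2z)$ vanishes identically on $\Sigma_\eta$ only for $\nu=0,\eta$. Hence $\varphi_C(z+\eta)$ has no pole along $\Sigma_\eta$. The residue of $\varphi_C$ along $\Sigma_\eta$ solves (1) and has no term $e^z$. It is therefore determined by its coefficient $r(z)$ of $e^{z+\eta}$:
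$$\operatorname{Res}_{\Sigma_\eta}\varphi_C(z)=r(z)\,\varphi_C(z+\eta).\tag{10}$$

Define $p_\nu\in K$, for $\nu\in\Lambda_C$, recursively by
$$\sum_{\nu'}p_{\nu'}(z+\nu-\nu')\,q_{\nu-\nu'}(z)=p(z)\,q_\nu(z).$$
Then $p_0=p$, and $\deg p_\nu<\deg p$ for $\nu\ne0$.

We show by induction on $h(\nu)$ that $p_\nu$ is a polynomial. Let
$$P=\sum_{h(\nu')<h(\nu)}e^{\nu'}p_{\nu'}(\partial),\qquad G(z)=(p(z)-P)\,\varphi_C(z).$$
Then $G(z)=p_\nu(z)e^{z+\nu}+(\text{higher terms})$. Its poles are simple and lie among those of $\varphi_C$. By (10) and the property of $p$ just noted, $\operatorname{Res}_{\Sigma_\eta}G(z)=r(z)G(z+\eta)$. This has no term $e^{z+\nu}$, since $h(\eta)>0$. So $p_\nu$ has no poles.

Thus $L_p=\sum e^\nu p_\nu(\partial)$ is a differential operator of finite order with formal series coefficients, and $L_p\varphi_C=p\,\varphi_C$. By (5) and Lemma 4(iii),
$$L_pS=SL^0_p .$$
This is a finite linear system over $\mathbb C(\Lambda)$ for the coefficients of $L_p$. Since $S\neq0$, it has at most one solution over any extension field. So the coefficients of $L_p$ lie in $\mathbb C(\Lambda)$. The same relation shows that the $L_p$ commute and that $L_{z^2}=L$. ∎

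**Necessity in Theorem 1(d).** Suppose $D\Psi_C=f\Psi_C$. By (7), this holds for every $C$. Fix a singular hyperplane $\Pi$.

The top-order part of $LS=SL^0$ says that the principal symbol $\sum e^\nu s_\nu(\xi)$ of $S$ satisfies $(\nu,\xi)s_\nu(\xi)=0$. So this symbol is independent of $x$. Hence, for some $j\ge0$, the coefficients of $t^jS$ are holomorphic at generic points of $\Pi$ and do not all vanish on $\Pi$.

Choose a generic $x_0\in\Pi$ where they do not all vanish, and with $\operatorname{Re}(\alpha,x_0)\neq0$ for all $\alpha\in R$. This is possible by (A3). Choose $C$ with $x_0\in\Omega^0_C$.

For generic $z$, the span of the functions $\Psi^0_C(z+\nu)$ is an $\mathcal A_0$-module, by Lemma 9. Elements $f_1\in\mathbb C[\Lambda]^W$ give local coordinates at $x_0$, so the first-order operators $[L^0,f_1]$ differentiate in all directions there. Hence the span contains a function not vanishing at $x_0$. It therefore realises every finite jet at $x_0$.

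It follows that some $S\Psi^0_C(z+\nu)$, and so some $\Psi:=\Psi_C(z+\nu)$, has order at most $0$ along $\Pi$. By (4), a nonzero meromorphic eigenfunction of $L$ has order $-n_\Pi$ or $n_\Pi+1$. So $\Psi$ has order exactly $-n_\Pi$.

Since $S\in\mathcal M$, all shifts of $\Psi$ lie in $\mathcal U_{x_0}$, and therefore so does $f\Psi$. Thus $f=(t^{n_\Pi}f\Psi)/(t^{n_\Pi}\Psi)$ is quasi-invariant on an open subset of $\Pi$, and hence on all of $\Pi$. This completes the proof of Theorem 1. ∎

**Proof of Corollary 2.** Replace $x$ by $ix$ in [SV1]. Let $R$ and $B$ be the real and imaginary roots, and let $\Lambda$ be generated by $2A$. By definition [SV1, §2], admissibility means that the deformed form and the multiplicities are $W$-invariant, imaginary roots have multiplicity $1$, and $\psi_0=\prod_{\alpha\in A/\pm}\sinh^{-m_\alpha}(\alpha,x)$ is an eigenfunction of $L$.

In each of the three systems all imaginary roots have the same square. If it is zero, then $L=L^0$, and we apply Theorem 1 with $B=\emptyset$.

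Suppose it is nonzero. The deformed form is $W$-invariant, so it defines the same reflections in real roots and the same Cartan integers as the original one. This gives (A1). Conditions (A2) and (A3) are clear from the lists in [SV1].

Condition (A4) is noted in [SV1], and can be seen as follows. Write $\psi_0=t^{-1}(g_0+g_1t+\cdots)$ with $g_0\neq0$. Write $L$ in the form (4), with $d=1$ and $\tilde u=\tilde u_0+\tilde u_1t+\cdots$. The coefficient of $t^{-2}$ in the eigenvalue equation gives $g_1=0$. The coefficient of $t^0$ then gives $\tilde u_1g_0=0$, so $\tilde u_1=0$. ∎

## 7. Proof of Theorem 3

Checking each pair of groups gives, for $i\neq j$,
$$m_{ij}(m_{ij}+1)(\kappa_i+\kappa_j)=\frac{2\sigma}{\kappa_i\kappa_j},\qquad \kappa_i\kappa_j\,m_{ij}\,(\kappa_j+\kappa_im_{ij})=\sigma.\tag{11}$$

### Part (a)

Conditions (A1)–(A3) are clear. With $\mathsf w(t)=\sinh^{-2}t$, we have
$$u=\sum_{i<j}\frac{2\sigma}{\kappa_i\kappa_j}\big(\mathsf w(x_i-x_j)+\mathsf w(x_i+x_j)\big)+\sum_i\frac{a(a+b)\,\mathsf w(x_i)+(b^2-\kappa_i^2)\,\mathsf w(2x_i)}{\kappa_i}.$$

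By symmetry and periodicity it suffices to check (A4) for $\beta=\epsilon_i-\epsilon_j\in B$ on $x_i=x_j$. Apply $\partial_\beta=\kappa_i\partial_{x_i}-\kappa_j\partial_{x_j}$ to $u-u_\beta$. The terms involving a third index cancel in pairs, as do the terms containing $a(a+b)$ or $b^2$. Since $\sigma/(\kappa_i\kappa_j)=\kappa_i+\kappa_j$, what remains is
$$\big(2(\kappa_i+\kappa_j)(\kappa_i-\kappa_j)-2(\kappa_i^2-\kappa_j^2)\big)\,\mathsf w'(2x_i)=0 .$$
This proves (a). Also $\partial_\beta\mu=0$ on $x_i=x_j$, so $\mu\in\mathcal Q$.

### Part (b)

Each coefficient of $\Phi_C$ is meromorphic on $\mathbb C^n\times\mathcal K$. Its poles can lie only on finitely many hyperplanes $\sum_i(\eta_iz_i+\kappa_i\eta_i^2)=0$ with $0\ne\eta\in\mathbb Z^n$. For each fixed parameter value with $k\ne-1$, it is entire in $z$ by Theorem 1(b). So it has no poles at all.

Take $k,a,b$ algebraically independent over $\mathbb Q$. Here $\delta\in\mathbb Q[\Lambda]$, and the operator of §4 has the form
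$$S=\delta^{-1}\prod_{\alpha\in R}(1-e^{2\alpha})^{-N}\sum_{\nu,J}s_{\nu,J}\,e^\nu\partial_x^J ,$$
with finitely many constants $s_{\nu,J}$. The equation $LS=SL^0$ is a homogeneous linear system over $\mathbb Q(k,a,b)$ for these constants. It has a nonzero complex solution, so it has a nonzero solution in $\mathbb Q[k,a,b]$. This solution defines an intertwiner $S$ for every point of $\mathcal K$.

By Lemma 4, $S\varphi^0_C=\gamma\,\varphi_C$, where $\gamma(\partial)$ is the constant term of the expansion of $S$. The function $\gamma$ is holomorphic on $\mathbb C^n\times\mathcal K$ and not identically zero. By (H2), the right side of (8) is holomorphic jointly in $(z,x,k,a,b)$. Step 3 of §6 now proves (b), with (9) applied in the variables $(z,k,a,b)$.

### Part (c)

The first equation holds by construction. After division by $c_C(z)$, the second is a family of rational identities in $(z,k,a,b)$. Their denominators do not vanish identically in $z$ at any point of $\mathcal K$. So we may assume the parameters are generic.

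The only points of $\Lambda$ in the Newton polytope of $\mu$ are $0$ and the vertices $\pm2\epsilon_i$. By Theorem 1(d), $D_\mu$ involves only these shifts.

*The vertex coefficients.* For $\tau=2\epsilon_i$, choose $h$ with $h(\epsilon_i)$ very negative. The vectors of $C\cap A^r$ involving $\epsilon_i$ are then $-\epsilon_i$ and $-\epsilon_i\mp\epsilon_j$. Their respective contributions to $c_C(z)/c_C(z+\tau)$ are
$$\frac{(z_i+\kappa_i-a)(z_i+\kappa_i-a-b)}{z_i(z_i+\kappa_i)}\qquad\text{and}\qquad 1-\frac{2\kappa_im_{ij}}{z_i\pm z_j+\kappa_i-\kappa_j}.$$
So (2) gives the coefficient $v_i^+$, and $W$-invariance gives $v_i^-$. Let $v$ be the coefficient of $T_0$ in $D_\mu$. We must show that $v=v_0$.

*Dependence of $v$ on one variable.* Since $L$ has order two, $\operatorname{ad}_\mu^3L=0$. Applying this to $\Psi_C$ gives
$$\sum_{j=0}^3(-1)^j\binom3jD_\mu^{3-j}\,z^2\,D_\mu^j=0 .$$
Take the coefficient of $T_{4\epsilon_i}$. It comes from two shifts by $2\epsilon_i$ and one zero shift, in three possible orders.

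Put $y=z_i/\kappa_i$ and fix the other variables, so that $z^2=\kappa_iy^2+\text{const}$. After cancelling the common factor $-4\kappa_i\,v_i^+(z)\,v_i^+(z+2\epsilon_i)$, we obtain
$$(y-1)\,v(y)-2(y+2)\,v(y+2)+(y+5)\,v(y+4)=0 .$$
The functions $1$ and $(y^2-1)^{-1}$ solve this equation. Every rational solution is a combination of them with periodic rational, hence constant, coefficients. So for each $i$,
$$v=F_1+\frac{F_2}{z_i^2-\kappa_i^2},\qquad F_1,F_2\text{ independent of }z_i .\tag{12}$$

*The residue of $v$ at $z_i=-\kappa_i$.* Now choose $h$ with $0<h(\epsilon_i)<h(\epsilon_j)$ for all $j\ne i$. Then (1) gives
$$q_{2\epsilon_i}=\frac{a(a+b)}{\kappa_i(z_i+\kappa_i)} .$$
The function $c_C/c_{\epsilon_i}$ is even in $z_i$, and
$$\frac{c_{\epsilon_i}(z+2\epsilon_i)}{c_{\epsilon_i}(z)}=\frac{(z_i+\kappa_i+a)(z_i+\kappa_i+a+b)}{(z_i+\kappa_i)(z_i+2\kappa_i)} .$$
So $c_C(z+2\epsilon_i)/c_C(z)$ has the same nonzero residue at $z_i=-\kappa_i$ as $q_{2\epsilon_i}$.

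Consider the coefficient of $e^{z+2\epsilon_i}$ in
$$\mu\,\varphi_C(z)=v\,\varphi_C(z)+\sum_{j,\pm}v_j^\pm\,\frac{c_C(z\pm2\epsilon_j)}{c_C(z)}\,\varphi_C(z\pm2\epsilon_j).$$
All the series here have at most simple poles along $z_i=-\kappa_i$. The prefactors with $j\ne i$ have no pole there. Neither does the prefactor of $\varphi_C(z-2\epsilon_i)$, because its factors depending on $z_i$ alone cancel. Therefore
$$v\,q_{2\epsilon_i}+v_i^+\,\frac{c_C(z+2\epsilon_i)}{c_C(z)}$$
has no double pole. Using the second identity in (11), we get
$$\operatorname*{Res}_{z_i=-\kappa_i}v=-\operatorname*{Res}_{z_i=-\kappa_i}v_i^+=\frac{a(a+b)}{\kappa_i^2}\prod_{j\ne i}\left(1-\frac{4\sigma}{\kappa_j(z_j^2-\kappa_j^2)}\right)=\operatorname*{Res}_{z_i=-\kappa_i}v_0 .$$

The function $v_0$ also has the form (12). Hence $v-v_0$ is independent of every $z_i$. By Lemma 4(ii) it has negative degree, so it is zero. This proves (c).

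### Part (d)

Let $l_3=0$. By (b) and continuity, we may again take generic parameters. Now $\kappa_im_{ij}=k/\kappa_j$ and $\kappa_j+k/\kappa_j=1+k$. Consider
$$G(y)=\frac{(y-a)(y-a-b)}{y\,(y-1-k)}\prod_j\frac{(y-\kappa_j-2k/\kappa_j)^2-z_j^2}{(y-\kappa_j)^2-z_j^2}.$$
Its residue at $y=\kappa_i\pm z_i$ is $-2k\,v_i^\pm$. Its residue at $y=0$ is $-a(a+b)E/(1+k)$. Its residues at $y=1+k$ and at infinity do not depend on $z$. By the residue theorem, $v_0+\sum_{i,\pm}v_i^\pm$ is constant. It has negative degree, so it vanishes. This gives the stated form of $D$.

Let $\beta=\epsilon_i-\epsilon_j\in B$. Along the hyperplane $z_i+\kappa_i=z_j+\kappa_j$, the only coefficients of $D$ with a pole are $v_i^+$ and $v_j^+$. Their residues are nonzero, and they are opposite because the coefficients of $D$ sum to zero. By (b), no shift of $\Psi_C$ has a pole along this hyperplane.

Taking the residue of $D\Psi_C=\mu\Psi_C$ gives $\Psi_C(z+2\epsilon_i)=\Psi_C(z+2\epsilon_j)$ there. With $z'=z+\epsilon_i+\epsilon_j$, this says that $\Psi_C(z'+\beta)=\Psi_C(z'-\beta)$ on $(\beta,z')=0$. For $\beta=\epsilon_i+\epsilon_j$, argue in the same way with $v_i^+$ and $v_j^-$. ∎
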